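\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\pp{\mathfrak{p}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Counting quintic fields of genus number one by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $K$ be a number field. Among the composita of $K$ with abelian extensions of $\Q$, there is a largest one in which no finite prime of $K$ ramifies. This is the genus field $K^*$, and $g_K=[K^*:K]$ is the genus number. The standard reference is Ishida's book~\cite{ishida}.

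How often is $g_K=1$ when fields are ordered by discriminant? By Gauss's genus theory, the quadratic fields with this property have density zero. For cubic fields the density is about $96.23\%$, by a theorem of McGown and Tucker~\cite{MT} that Yamada~\cite{yamada} has recently refined. The quintic case was settled by McGown, Thorne, and Tucker~\cite{MTT}. We give a simpler proof of their main theorem.

Fix $i\in\{0,1,2\}$, and let $N_g^{(i)}(X)$ count the isomorphism classes of quintic fields $K$ with $i$ complex places, $|\Disc(K)|\leq X$, and $g_K=1$. Without the last condition, the count is asymptotic to $C^{(i)}X$ by Bhargava's theorem~\cite{B10}, where
\[
C^{(i)}=\frac{1}{2n_i}\prod_p(1+p^{-2}-p^{-4}-p^{-5}),
\qquad (n_0,n_1,n_2)=(120,12,8).
\]

\begin{theorem}\label{T:main}
For every $\eps>0$,
\[
N_g^{(i)}(X)=\left(C^{(i)}\frac{506874}{506875}\prod_{p\equiv 1\ (\mathrm{mod}\ 5)}
\frac{p^4+p^3+2p^2+2p}{p^4+p^3+2p^2+2p+1}\right)X+O\big(X^{1-\frac{1}{280}+\eps}\big).
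\]
\end{theorem}

This is Theorem~1 of~\cite{MTT}, with $1/400$ improved to $1/280$.

The proof in~\cite{MTT} has two stages. The first modifies the sieve of Ellenberg, Pierce, and Wood~\cite{EPW}, which builds on the Selberg sieve argument of Shankar and Tsimerman~\cite{ST}, so as to count fields uniformly in prescribed ramification. The second is a further inclusion-exclusion over those counts, with a tail estimate quoted from forthcoming work of Bhargava, Cojocaru, and Thorne. The condition at $5$ is found by testing a criterion of Ishida against a table of $25$ local fields.

We use none of these ingredients. Bhargava counts fields by attaching weights to the points of $\Z^{40}$, and our main observation is that his weight function hardly changes under translation (Lemma~\ref{L:shift}). The weight of any set can therefore be estimated from its density in small cubes, or on short segments in a direction of our choice. Cubes handle congruence conditions. Segments along which the discriminant is a monic polynomial handle large totally ramified primes. A single inclusion-exclusion then imposes maximality and genus number one together.

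Apart from class field theory, we quote only Bhargava's basic results on quintic rings and the standard bound for nonmaximal orders (Theorems~\ref{T:rings}--\ref{T:nonmax}). These also underlie the earlier proof. Everything specific to the genus problem is proved here.

Several steps adapt known ideas. Lemma~\ref{L:shift} counts along lines, as in Davenport's lattice point lemma~\cite{davenport}. Lemma~\ref{L:generic} uses the same two splitting types as~\cite{B10,ST}, with Tur\'an's second moment method~\cite{turan} in place of the Selberg sieve; a second moment over fields appears in~\cite{EPW}. Lemma~\ref{L:tail} is a form of Ekedahl's sieve~\cite{ekedahl}, which Bhargava~\cite{B14} made quantitative and Wang~\cite{wang} applied to totally ramified primes in quintic fields. (Given Section~3, Theorem~1.3 of~\cite{B14} already yields our main term with error $o(X)$.) The truncated inclusion-exclusion follows Belabas, Bhargava, and Pomerance~\cite{BBP}.

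\section{Counting quintic rings with specified local behavior}

Throughout, $X$ is large, and implied constants depend at most on $\eps$. Let $V_\Z=\Z^4\otimes\wedge^2\Z^5\cong\Z^{40}$, with its action of $G=\GL_4\times\SL_5$, and put
\begin{align*}
m(p)&=1+p^{-1}+2p^{-2}+2p^{-3}+p^{-4},\\
\eta_p&=p^{-40}\,\#G(\F_p)=(1-p^{-1})(1-p^{-2})^2(1-p^{-3})^2(1-p^{-4})^2(1-p^{-5}).
\end{align*}
Bhargava~\cite{B08} attaches to each $x\in V_\Z$ a ring $R(x)$, free of rank $5$ over $\Z$, whose structure constants are integer polynomials in $x$. Its discriminant $\Disc(x)$ is an irreducible form of degree $40$ in $x$ (see~\cite{SK}). We call $x$ \emph{irreducible} if $R(x)\otimes\Q$ is a field, and \emph{generic} if moreover the normal closure of this field has group $S_5$. We call $x$ \emph{maximal at $p$} if $R(x)\otimes\Z_p$ is the maximal order $\OO_F$ of an \'etale $\Q_p$-algebra $F$.

The first result we quote is from~\cite{B08} and~\cite{B10}. The density formula appears in the proof of Theorem~2 of~\cite{B10}, and the total density is Theorem~21 of~\cite{B08}.

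\begin{theorem}[Bhargava]\label{T:rings}
For each \'etale quintic $\Q$-algebra, the $x$ for which $R(x)$ is isomorphic to its maximal order form exactly one $G(\Z)$-orbit. Maximality at $p$ depends only on $x$ modulo $p^2$. For each \'etale quintic $\Q_p$-algebra $F$, the $x$ with $R(x)\otimes\Z_p\cong\OO_F$ have $p$-adic density
\[
\frac{\eta_p}{\Disc_p(F)\,\#\Aut(F)},
\]
where $\Disc_p(F)$ is the discriminant as a power of $p$. These densities sum to $\eta_p\,m(p)$.
\end{theorem}

Next we recall the weights from~\cite[\S\S2.1--2.2]{B10}. There is a fundamental domain $\mathcal{D}$ for $G(\Z)\backslash G(\R)$ whose elements have the form $\gamma=n\,a(s)\,k\,\lambda$. Here $\lambda>0$ is a scalar, $s=(s_1,\dots,s_7)$ has all $s_j\gg1$, and $n$, $a(s)^{-1}na(s)$, and $k$ lie in fixed compact sets. Haar measure is
\[
d\gamma=s_1^{-12}s_2^{-8}s_3^{-12}s_4^{-20}s_5^{-30}s_6^{-30}s_7^{-20}\,dn\,d^\times s\,dk\,d^\times\lambda .
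\]
The diagonal element $a(s)$ multiplies the $40$ coordinates by monomials in $s$ with product $1$. For the first coordinate, called $a_{12}$, the monomial is
\[
\psi(s)=s_1^{-3}s_2^{-1}s_3^{-1}s_4^{-3}s_5^{-6}s_6^{-4}s_7^{-2},
\]
and all the others are $\gg\psi(s)$.

Let $H$ be the semialgebraic set of points $x$ in a suitable fixed ball of $V_\R$ for which $|\Disc(x)|\geq1$ and the associated real algebra is $\R^{5-2i}\times\mathbb{C}^i$. For $x\in V_\Z$ and a normalizing constant $\kappa$, define
\[
W(x)=\kappa\int_{\mathcal{D}}\one\big[x\in\gamma H,\ |\Disc(x)|\leq X\big]\,d\gamma,
\qquad
w(x)=W(x)\,\one[a_{12}\neq0].
\]
Both vanish unless $x$ has $i$ complex places and $0<|\Disc(x)|\leq X$. The \emph{weight} of a set $S\subseteq V_\Z$ is $w(S)=\sum_{x\in S}w(x)$. The three parts of the next theorem are, respectively, \S\S2.1--2.2, Lemma~11, and Proposition~12 with \S2.6 of~\cite{B10}.

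\begin{theorem}[Bhargava]\label{T:weights}
For a suitable constant $\kappa>0$ the following hold.
\begin{enumerate}
\item[(a)] The sum of $W$ over an irreducible $G(\Z)$-orbit with $i$ complex places and $|\Disc|\leq X$ is the reciprocal of the order of its stabilizer. This sum is always $\gg1$, and it equals $1$ for generic orbits.
\item[(b)] The sum of $W-w$ over all irreducible points is $O(X^{39/40})$.
\item[(c)] $w(V_\Z)=cX+O(X^{39/40})$, where $c=\zeta(2)^2\zeta(3)^2\zeta(4)^2\zeta(5)/(2n_i)$.
\end{enumerate}
\end{theorem}

The last result we quote is~\cite[Proposition~19]{B10}, as extended from primes to squarefree integers in~\cite[\S4]{ST} (Lemma~3 in the arXiv version).

\begin{theorem}[Bhargava, Shankar--Tsimerman]\label{T:nonmax}
For squarefree $d$, there are $O(X/d^{2-\eps})$ generic $G(\Z)$-orbits with $|\Disc|\leq X$ that are nonmaximal at every prime dividing $d$.
\end{theorem}

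We now show that $w$ is almost invariant under translation.

\begin{lemma}\label{L:shift}
The function $w$ is supported on points with $\|x\|\ll X$, and for every $h\in V_\Z$,
\[
\sum_{x\in V_\Z}|w(x+h)-w(x)|\ll\|h\|\,X^{39/40}.
\]
\end{lemma}

\begin{proof}
Put $\mathcal{R}_\gamma=\{x\in\gamma H:|\Disc(x)|\leq X,\ a_{12}\neq0\}$. This set lies in a coordinate box, centered at the origin, of volume $\ll\lambda^{40}$ and with all sides $\gg\lambda\psi(s)$. Only those $\gamma$ for which $\mathcal{R}_\gamma$ contains a lattice point contribute to $w$. For these we have $\lambda^{40}\leq X$, because $|\Disc|\geq1$ on $H$, and $\lambda\psi(s)\gg1$, because the point has $1\leq|a_{12}|\ll\lambda\psi(s)$. Thus all sides of the box are $\gg1$ and their product is $\ll X$, which proves the first claim.

For the second, the triangle inequality lets us assume that $h$ is a coordinate vector. The box meets $O(\lambda^{39}/\psi(s))$ lattice lines parallel to $h$. Since $\mathcal{R}_\gamma$ is defined by boundedly many polynomial conditions of bounded degree, each line meets it in $O(1)$ intervals. So each line has $O(1)$ lattice points $x$ for which exactly one of $x$ and $x+h$ lies in $\mathcal{R}_\gamma$. The sum is therefore
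\[
\ll\int_{\gamma\in\mathcal{D},\ \lambda\leq X^{1/40}}\frac{\lambda^{39}}{\psi(s)}\,d\gamma\ll X^{39/40},
\]
as every $s_j$ has a negative exponent in $\psi(s)^{-1}d\gamma$.
\end{proof}

Let $\phi:V_\Z\to[-1,1]$ be any function, and let $A\subset V_\Z$ be a nonempty set of vectors of length $O(M)$. Averaging Lemma~\ref{L:shift} over $A$ gives
\begin{equation}\label{E:average}
\sum_x w(x)\phi(x)=\sum_x w(x)\,\frac{1}{\#A}\sum_{h\in A}\phi(x+h)+O(MX^{39/40}).
\end{equation}
Suppose that $\phi$ has period $M$ (that is, it depends only on $x$ modulo $M$) and mean $\bar\phi$. Taking $A=\{1,\dots,M\}^{40}$ and using Theorem~\ref{T:weights}(c), we get
\begin{equation}\label{E:periodic}
\sum_x w(x)\phi(x)=c\,\bar\phi\,X+O(MX^{39/40}).
\end{equation}
These two formulas bound the two remaining kinds of points that we must discard.

\begin{lemma}\label{L:generic}
The nongeneric points have weight $O(X^{119/120+\eps})$.
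\end{lemma}

\begin{proof}
Consider the two families of sets
\[
T_p=\{x:R(x)/p\cong\F_{p^5}\},\qquad T_p'=\{x:R(x)/p\cong\F_{p^2}\times\F_p^3\}.
\]
If $x$ lies in some $T_p$ and some $T_q'$, then $R(x)\otimes\Q$ is a field whose Galois group contains a $5$-cycle and a transposition, so $x$ is generic. Hence a nongeneric point avoids one of the families entirely. By Theorem~\ref{T:rings}, the sets $T_p$ and $T_p'$ have densities $\eta_p/5$ and $\eta_p/12$. We use only that they have period $p$ and density $\gg1$, so it suffices to treat the first family.

Let $\Phi(x)=\sum_{p\leq z}(\one_{T_p}(x)-\eta_p/5)$, and expand $\Phi^2$ into $\pi(z)^2$ terms. Each is bounded by $1$ and has period at most $z^2$, and the off-diagonal terms have mean zero by the Chinese remainder theorem. By~\eqref{E:periodic},
\[
\sum_x w(x)\Phi(x)^2\ll\pi(z)X+\pi(z)^2z^2X^{39/40}.
\]
The points lying in no $T_p$ have $\Phi(x)^2\gg\pi(z)^2$, so their weight is $\ll X/\pi(z)+z^2X^{39/40}$. Take $z=X^{1/120}$.
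\end{proof}

\begin{lemma}\label{L:tail}
Let $Y$ be a positive integer. Let $Z$ be the set of $x$ for which there is a squarefree $q>Y$ with $R(x)/p\cong\F_p[u]/(u^5)$ for all $p\mid q$. Then
\[
w(Z)\ll X^{1+\eps}/Y+YX^{39/40}.
\]
\end{lemma}

\begin{proof}
Fix $v\in V_\Z$ with $R(v)\cong\Z^5$. Since $\Disc(v)=1$, the polynomial
\[
f_x(t)=\Disc(x+tv)
\]
is monic of degree $40$. Let $\rho(x)$ be its discriminant. Then $\rho$ is an integer polynomial in $x$, and $\rho(x+tv)=\rho(x)$. It is not identically zero, because the irreducible polynomial $\Disc$ has no repeated factor.

Suppose that $R(x)/p\cong\F_p[u]/(u^5)$. The trace form of this algebra has rank at most $1$, so $p^4\mid\Disc(y)$ for every $y\equiv x\pmod p$. In particular $p^2$ divides $f_x(0)$ and $f_x(p)$, whence $p\mid f_x'(0)$. Thus $0$ is a multiple root of $f_x$ modulo $p$, and $p\mid\rho(x)$. It follows that $Z\subseteq Z_0\cup Z_1$, where
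\begin{align*}
Z_0&=\{x:\rho(x)=0\},\\
Z_1&=\{x:\rho(x)\neq0,\text{ and some squarefree $q>Y$ divides both $\rho(x)$ and $\Disc(x)$}\}.
\end{align*}

A fixed nonzero polynomial has $O(Y^{39})$ zeros in any translate of $\{1,\dots,Y\}^{40}$. Taking this cube for $A$ in~\eqref{E:average} gives $w(Z_0)\ll X/Y+YX^{39/40}$.

For $Z_1$ take $A=\{v,2v,\dots,Yv\}$. By~\eqref{E:average}, it suffices to show that if $w(x)\neq0$, then $x+tv\in Z_1$ for only $O(X^\eps)$ integers $t\in[1,Y]$. For such a $t$, the corresponding $q$ divides $\rho(x+tv)=\rho(x)$, which is a nonzero integer of size $X^{O(1)}$ independent of $t$. So there are $O(X^\eps)$ possibilities for $q$. Given $q$, the monic congruence $f_x(t)\equiv0\pmod q$ has at most $40^{\omega(q)}\ll X^\eps$ solutions modulo $q$, where $\omega(q)$ is the number of prime factors of $q$. Each gives at most one $t\in[1,Y]$, since $q>Y$.
\end{proof}

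\section{The genus number of a quintic field}

Call a quintic $\Q_p$-algebra \emph{special} if it is a ramified cyclic field extension of $\Q_p$. The next lemma is equivalent to Ishida's formula~\cite[Chapter~5]{ishida} as reformulated in~\cite{MTT}. We prove it by the classical norm index argument (compare Furuta~\cite{furuta}), which treats $5$ like every other prime.

\begin{lemma}\label{L:genus}
If $K$ is a noncyclic quintic field, then $g_K=5^\nu$, where $\nu$ is the number of primes $p$ for which $K\otimes\Q_p$ is special.
\end{lemma}

\begin{proof}
Since $K\cap\Q^{\mathrm{ab}}=\Q$, we have $\Gal(K\Q^{\mathrm{ab}}/K)=\Gal(\Q^{\mathrm{ab}}/\Q)=\prod_p\Z_p^\times$, and $K^*$ is the field fixed by the inertia groups of all finite primes of $K$. By local class field theory, the inertia group of $\pp\mid p$ is the norm group $N(\OO_\pp^\times)\subseteq\Z_p^\times$. Hence
\[
g_K=\prod_p\Big[\Z_p^\times:\prod_{\pp\mid p}N(\OO_\pp^\times)\Big].
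\]
By the norm limitation theorem, $[\Z_p^\times:N(\OO_\pp^\times)]$ is the ramification index of the largest abelian subextension of $K_\pp/\Q_p$. In particular it divides $[K_\pp:\Q_p]$. If several primes lie over $p$, their local degrees sum to $5$ and so have greatest common divisor $1$. The factor at $p$ is then $1$. If only one does, then $K_\pp/\Q_p$ has prime degree $5$, and the factor is $5$ or $1$ according as $K_\pp$ is special or not.
\end{proof}

\begin{lemma}\label{L:mass}
We have
\[
\sigma(p):=\sum_{F/\Q_p\ \mathrm{special}}\frac{1}{\Disc_p(F)\,\#\Aut(F)}=
\begin{cases}
p^{-4}&\text{if }p\equiv1\pmod5,\\
5^{-8}&\text{if }p=5,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Cyclic quintic extensions of $\Q_p$ correspond to subgroups of index $5$ in $\Q_p^\times/\Q_p^{\times5}$, and exactly one is unramified. This group is $(\Z/5\Z)^2$ if $p\equiv0,1\pmod5$, giving five special extensions, and $\Z/5\Z$ otherwise, giving none. Each special extension has five automorphisms. Its four nontrivial characters have conductor $p$, or $25$ when $p=5$, so its discriminant is $p^4$ or $5^8$, respectively.
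\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Let $B_p$ be the set of $x\in V_\Z$ such that either $x$ is nonmaximal at $p$ or $R(x)\otimes\Z_p\cong\OO_F$ with $F$ special. In the second case $R(x)/p\cong\F_p[u]/(u^5)$.

For $p\neq5$ the set $B_p$ has period $p^2$. Indeed, the second case arises only for $p\equiv1\pmod5$. Every totally ramified quintic extension of $\Q_p$ is then a Kummer extension, so among maximal points the second case is characterized by $R(x)/p\cong\F_p[u]/(u^5)$. The set $B_5$ has period some fixed power of $5$, since by Krasner's lemma the class of $R(x)\otimes\Q_5$ is locally constant on the compact open set of maximal points of $V_\Z\otimes\Z_5$.

By Theorem~\ref{T:rings} and Lemma~\ref{L:mass}, the density $\beta_p$ of $B_p$ satisfies
\begin{equation}\label{E:beta}
1-\beta_p=\eta_p\big(m(p)-\sigma(p)\big)=1+O(p^{-2}).
\end{equation}
Thus, for squarefree $d$, the set $B_d=\bigcap_{p\mid d}B_p$ has period $O(d^2)$ and density $\beta_d=\prod_{p\mid d}\beta_p\ll d^{-2+\eps}$.

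When $\Disc(x)\neq0$, let $b(x)$ be the product of the primes $p$ with $x\in B_p$; it divides $\Disc(x)$. By Theorem~\ref{T:rings} and Lemma~\ref{L:genus}, the $S_5$-quintic fields of genus number one correspond bijectively to the generic orbits with $b(x)=1$. By Theorem~\ref{T:weights}(a),(b) and Lemma~\ref{L:generic}, fields with other Galois groups contribute $O(X^{119/120+\eps})$ to $N_g^{(i)}(X)$. Using Theorem~\ref{T:weights}(a),(b) again, we obtain
\[
N_g^{(i)}(X)=w\big(\{x\text{ generic}:b(x)=1\}\big)+O(X^{119/120+\eps}).
\]

Put $Y=\lceil X^{1/280}\rceil$, and let $\mathcal{E}$ be the set of points in the support of $w$ that are nongeneric or have $b(x)>Y^2$. If $b(x)>Y^2$, then either the primes at which $x$ is nonmaximal have product greater than $Y$, or the remaining prime factors of $b(x)$ do. Lemma~\ref{L:generic}, Theorem~\ref{T:nonmax}, and Lemma~\ref{L:tail} therefore give
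\[
w(\mathcal{E})\ll X^{119/120+\eps}+\sum_{d>Y}\frac{X}{d^{2-\eps}}+\frac{X^{1+\eps}}{Y}+YX^{39/40}\ll X^{1-\frac1{280}+\eps}.
\]

For $x$ in the support of $w$ but not in $\mathcal{E}$, M\"obius inversion gives
\[
\one\big[x\text{ generic},\ b(x)=1\big]=\sum_{d\leq Y^2}\mu(d)\one_{B_d}(x).
\]
On $\mathcal{E}$ both sides are $O(X^\eps)$, since only divisors of $\Disc(x)$ contribute to the sum. Summing against $w$ and applying~\eqref{E:periodic}, we find that
\begin{align*}
N_g^{(i)}(X)&=\sum_{d\leq Y^2}\mu(d)\Big(c\,\beta_dX+O(d^2X^{39/40})\Big)+O\big(X^{1-\frac1{280}+\eps}\big)\\
&=cX\prod_p(1-\beta_p)+O\big(XY^{-2+\eps}+Y^6X^{39/40}+X^{1-\frac1{280}+\eps}\big).
\end{align*}
As $\frac6{280}+\frac{39}{40}=1-\frac1{280}$, the error is $O(X^{1-\frac1{280}+\eps})$.

It remains to evaluate the constant. The identity $(1-p^{-1})m(p)=1+p^{-2}-p^{-4}-p^{-5}$ shows that $c\prod_p\eta_p\,m(p)=C^{(i)}$. By~\eqref{E:beta} and Lemma~\ref{L:mass},
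\[
c\prod_p(1-\beta_p)=C^{(i)}\left(1-\frac1{5^8m(5)}\right)\prod_{p\equiv1\ (\mathrm{mod}\ 5)}\left(1-\frac1{p^4m(p)}\right).
\]
Since $5^8m(5)=506875$ and $p^4m(p)=p^4+p^3+2p^2+2p+1$, this is the constant in Theorem~\ref{T:main}. \qed

\end{document}
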